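\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Singular Integro-Differential KPZ Equations]{Global Solutions and Large Time Behavior for Mixed Integro-Differential KPZ Equations in the Full Subcritical Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider periodic Hamilton--Jacobi equations in dimension $d\ge2$, with a fractional or mixed local-nonlocal diffusion and a quadratic Hamiltonian. They are forced by a Gaussian noise which is white in time and may be so rough in space that the equation has to be renormalized. In the whole subcritical regime, we construct global solutions, solve the ergodic problem, and prove exponential convergence to a unique stationary solution. When the diffusion is purely fractional, the Hamiltonian need not be convex or coercive. There is no Cole--Hopf transform, and the maximum principle is supercritical. We overcome this by showing that the mean of the solution is regularized whatever the size of the nonlinear term, while its fluctuations are controlled by the comparison principle.
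\end{abstract}

\maketitle

\section{Introduction}

\subsection{A model equation}
Let $x=(x_1,x_2)\in\R^{d_1}\times\R^{d_2}$ and $\beta\in(1,2)$. Our guiding example is the periodic problem
\begin{equation}\label{model}
\partial_tu-\Delta_{x_1}u+(-\Delta_{x_2})^{\beta/2}u+|Du|^2=f .
\end{equation}
When $f=f(x)$ is Lipschitz continuous, Barles, Chasseigne, Ciomaga and Imbert \cite{bcci} proved that every solution behaves like $\lambda t+v(x)$ for large times, where $(\lambda,v)$ solves an ergodic problem. Here $f$ is a Gaussian noise, white in time, and \eqref{model} becomes a Kardar--Parisi--Zhang (KPZ) equation.

We measure the noise by the regularity $\alpha$ of the solution of the linear equation. If $\alpha\le1$, then $Du$ is only a distribution and $|Du|^2$ has no classical meaning. Zooming in to the scale $\ell$ multiplies the nonlinear term by $\ell^{\alpha+\beta-2}$. The \emph{subcritical regime} is therefore $\alpha>2-\beta$.

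\subsection{Aim}
We carry out the program of \cite{bcci} in this whole regime. Let $u^\eps$ be the solution for the noise regularized at scale $\eps$. We show that there are ergodic constants $\lambda_\eps$ such that, for every continuous initial datum,
\[
u^\eps(t,x)-\lambda_\eps t\longrightarrow u(t,x)\quad\text{for all }t\ge0,
\qquad u(t,x)=v(t,x)+c+O(e^{-\mu t}).
\]
Here $v$ is stationary in time modulo constants and does not depend on the datum.

The main obstacle is the a priori estimate. The norm left invariant by the scaling of the equation is that of $C^{0,2-\beta}$. For the Laplacian this is the sup norm, which the comparison principle controls. For $\beta<2$ a definite amount of regularity has to be gained, at scales where the nonlinear term is not known to be small. The usual doubling of variables does not apply, since the noise cannot be evaluated at points.

Our argument has three steps.
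\begin{enumerate}
\item If $u^\eps$ has a subcritical oscillation at a small scale $\ell$, then an expansion describes it over times of order $\ell^\beta$. By comparison, the effect of the noise on one such time step is never amplified afterwards. Hence $u^\eps$ concentrates around its conditional mean over much longer times.
\item The \emph{law} of the noise is translation invariant. This allows us to regularize the mean, using either the jumps or the convexity of the Hamiltonian.
\item Together, these two facts improve the oscillation at scale $\ell$. The argument can then be repeated at a larger scale.
\end{enumerate}
The comparison principle also replaces the usual local solution theory. The proofs use neither regularity structures nor paracontrolled calculus.

\subsection{The general framework}
On $\T^d=(\R/2\pi\Z)^d$, $d=d_1+d_2$, we study
\begin{equation}\label{main}
du+\big(\cL u+H(Du)\big)\,dt=dW,\qquad \cL=-\Delta_{x_1}+(-\Delta_{x_2})^{\beta/2},
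\end{equation}
where $H$ is a quadratic form and $W$ is a spatially homogeneous Wiener process. As in \cite{bcci}, we distinguish two cases according to the origin of the estimates. If $d_1=0$ they come from the diffusion, and $H$ is arbitrary. For mixed operators they come from the gradient term, and $H$ is definite.

\subsection{Known results}
The deterministic theory in \cite{bcci} follows the scheme of Barles and Souganidis \cite{bs01}. It rests on the Lipschitz estimates of \cite{lip} and on the Strong Maximum Principle of \cite{c}; see also \cite{bklt} for coercive Hamiltonians. For forcings which are white in time and smooth in space, attracting stationary solutions of local equations were constructed by E, Khanin, Mazel and Sinai \cite{ekms} and by Dirr and Souganidis \cite{ds}.

For the singular equation with the Laplacian, we refer to \cite{bg,h,gp} for the construction of solutions and to Rosati \cite{r} for their synchronization. Global results which avoid the Cole--Hopf transform are proved in \cite{zzz,bpsv}. Sauer and Steele \cite{ss} treat the one-dimensional generalized KPZ equation in the full subcritical regime, by showing that a bound on the sup norm prevents explosion. This is the step which becomes supercritical when $\beta<2$.

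For fractional diffusions, Duch \cite{d} developed a general theory of singular equations, local in time. In dimension one, Gubinelli and Jara \cite{gj} constructed stationary solutions of the fractional Burgers equation for a noise which admits an explicit invariant measure. The closest work is that of Ji \cite{j}. It gives pathwise a priori estimates for the one-dimensional fractional Burgers equation in a part of the subcritical range (in our notation it requires $\alpha>\frac32(2-\beta)$). Its entropy and energy methods use the structure of a scalar conservation law. We are not aware of earlier global results for the singular equation \eqref{main} with $d\ge2$, even for $d_1=0$ and $H(p)=|p|^2$.

Several of our tools are borrowed. Tree expansions for KPZ appear in \cite{h}, and the multiscale bound on graphs is classical \cite{riv}. Summing one-step errors by monotonicity is familiar from numerical schemes \cite{bs91}. Martingale concentration is used as in first passage percolation \cite{k}, and shear invariance as in the theory of the forced Burgers equation \cite{bck}. The notation $\prec$ and the idea of a bound which improves itself from scale to scale come from random matrix theory \cite{ekyy}.

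\subsection{Organization of the article}
Section~\ref{s:ass} contains the assumptions and elementary bounds. Global solutions are constructed in Section~\ref{s:cauchy}, using a short time expansion which is proved in Section~\ref{s:exp}. Section~\ref{s:erg} deals with the ergodic problem and Section~\ref{s:lt} with the large time behavior. Remarks and examples are collected in Section~\ref{s:ex}.

\section{Assumptions}\label{s:ass}

Let $P_t=e^{-t\cL}$, and let $\sigma(k)=|k_1|^2+|k_2|^\beta$ be the symbol of $\cL$. The associated dilations, gauge and dimension are
\[
N\circ k=(N^{\beta/2}k_1,Nk_2),\qquad \rho(k)=|k_1|^{2/\beta}+|k_2|,\qquad d_*=\tfrac\beta2d_1+d_2 .
\]
On the torus, $|x_i|$ and $\rho(x)$ are computed with the periodic distance. We assume the following throughout.
\begin{itemize}
\item[(D)] (\emph{Diffusion}) $\beta\in(1,2)$, $d\ge2$, $d_1\ge0$ and $d_2\ge1$.
\item[(W1)] (\emph{Noise}) $W(t,x)=\sum_{k\in\Z^d\setminus\{0\}}\Gamma(k)^{1/2}B_k(t)e^{ik\cdot x}$. The $B_k$ are standard two-sided complex Brownian motions, independent except that $B_{-k}=\overline{B_k}$. The function $\Gamma\ge0$ is even and smooth on $\R^d\setminus\{0\}$, and $\Gamma(N\circ k)=N^{\beta-d_*-2\alpha}\Gamma(k)$.
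\item[(W2)] (\emph{Subcriticality}) $\alpha>2-\beta$.
\end{itemize}
The Hamiltonian $H$ is a quadratic form on $\R^d$, and one of the following holds.
\begin{itemize}
\item[(H-a)] (\emph{Fractional case}) $d_1=0$, and $H$ is arbitrary.
\item[(H-b)] (\emph{Mixed case}) $H$ is definite. Changing $u$ into $-u$ if necessary, we take it positive.
\end{itemize}

\subsection*{Choice of exponents}
The homogeneity of $\Gamma$ is only used to bound $\Gamma(N\circ\cdot)$ and its derivatives from above for $N\ge1$. We may therefore decrease $\alpha$, and we do so until
\[
\gamma:=(\alpha-\beta/2)_+\quad\text{and}\quad b:=\beta(\tfrac12+\gamma)\quad\text{satisfy}\quad \alpha\le b<1 .
\]
This is possible because $b\to\max\{\beta/2,\beta(5-3\beta)/2\}<1$ as $\alpha\downarrow2-\beta$. Note that $\gamma<1/2$. We fix an exponent $a$ such that
\begin{equation}\label{adm}
\kappa:=a+\beta-2>0,\qquad a+\kappa<\alpha .
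\end{equation}
We write $[\psi]_a$ for the Euclidean H\"older seminorm and $\omega_\psi$ for the modulus of continuity, which is subadditive. For $\ell\le1$ we set
\[
\tau=\ell^\beta,\qquad |\psi|_\ell=\sup_{0<r\le\ell}(\ell/r)^a\omega_\psi(r).
\]
We call $\psi$ \emph{$\ell$-flat} if $|\psi|_\ell\le\ell^{a-\kappa/4}=\ell^{2-\beta+3\kappa/4}$.

\subsection*{The regularized equation}
Let $\chi\in C_c^\infty(\R^d)$ be real, even, and equal to $1$ near $0$. For $\eps\in(0,1]$, we obtain $W^\eps$ by multiplying the $k$-th mode of $W$ by $\chi(\eps\circ k)$. Let $S^\eps_{s,t}\psi$ be the solution at time $t$ of \eqref{main} driven by $W^\eps$, with datum $\psi$ at time $s$. Let $\F_s$ be generated by the increments of $W$ before time $s$, and let $\|\cdot\|_p$, $p<\infty$, be the norm of $L^p(\Omega)$. Given a horizon $T$, put
\[
Y=1+\sup_{0\le s<t\le T}(t-s)^{-1/3}\|W^\eps(t)-W^\eps(s)\|_{C^4}.
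\]
Then $\|Y\|_p\le C_p\eps^{-C_0}$, with $C_0$ independent of $p$.

\begin{lemma}\label{crude}
For smooth $\psi$ there is a unique global solution which is smooth in $x$. The map $S^\eps_{s,t}$ is order preserving and commutes with the addition of constants. Under (H-b) it is concave. For $0\le s<t\le T$,
\begin{gather*}
\|S^\eps_{s,t}\psi-\psi\|_\infty\le C(Y+\|D\psi\|_{C^1})^2(t-s)^{1/3},\qquad
[S^\eps_{s,t}\psi]_a\le C([\psi]_a+Y^3),\\
\|DS^\eps_{0,t}\psi\|_\infty\le C(t^{-1}+Y)\quad\text{under (H-b).}
\end{gather*}
\end{lemma}

\begin{proof}
Let $V=W^\eps-W^\eps(s)$. Then $w=u-V$ solves
\[
\partial_tw+\cL w+H(Dw+DV)=-\cL V.
\]
We have $\|DP_tf\|_\infty\le Ct^{-1/\beta}\|f\|_\infty$ for $t\le1$, and $\beta>1$. So Picard iteration gives a smooth solution, which persists as long as $Dw$ is bounded. Comparison follows from the maximum principle. It gives the first bound, with barriers affine in time. It also gives concavity, since convex combinations of solutions are subsolutions when $H$ is convex.

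On a time interval of length $Y^{-3}$ we have $\|V\|_{C^4}\le1$. Differentiating the equation and using the maximum principle, we get $\frac d{dt}\|Dw\|_\infty\le C(\|Dw\|_\infty+1)$ there. Restarting at most $1+TY^3$ times gives $\|Du\|_\infty\le C(\|D\psi\|_\infty+Y^3)$, so the solution is global. Applying this to $\psi$ mollified at scale $r$, and using comparison, we obtain $\omega_{u(t)}(r)\le C([\psi]_ar^a+Y^3r)$.

Under (H-b), let $M=\max_{x,|e|=1}\partial_{ee}w$. By periodicity $\|Dw\|_\infty\le CM$. Differentiating twice gives $M'\le-cM^2+CY^2$, hence $M\le C(t^{-1}+Y)$.
\end{proof}

In particular $S^\eps_{s,t}$ is nonexpansive for $\|\cdot\|_\infty$ and for $\osc=\max-\min$, and it extends to $C(\T^d)$. By density we may take all data smooth in the estimates below.

\subsection*{Conventions}
An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability at most $C_p\eps^p$ for every $p$. We write $F\prec B$ if, for every $\eta>0$, $|F|\le\eps^{-\eta}B$ w.o.p. The constants are uniform over the data, points and scales under consideration. Sometimes the small parameter is $\ell$ instead of $\eps$; this makes no difference when $\eps^C\le\ell\le\eps^{1/C}$.

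We use two facts repeatedly. First, an estimate on $S^\eps_{s,t}\psi$ which is uniform in deterministic $\psi$ applies to $\F_s$-measurable $\psi$, by independence. Second, polynomially many events which hold w.o.p.\ hold simultaneously w.o.p. By Lemma~\ref{crude} and mollification, our solutions are H\"older continuous in $(t,x)$ with polynomially bounded seminorms. So, by means of a fine grid, pointwise estimates extend to suprema.

\section{The Cauchy problem}\label{s:cauchy}

By homogeneity, $m_\eps(t)=\E[(S^\eps_{0,t}0)(x)]$ does not depend on $x$. We set $\bar S^\eps_{s,t}=S^\eps_{s,t}-m_\eps(t-s)$.

\begin{theorem}\label{t:cauchy}
There is $\delta>0$ such that, for $T,p<\infty$, $0<\eps'\le\eps\le1$ and $[\psi]_a\le\eps^{-\delta}$,
\[
\Big\|\sup_{t\le T}\|\bar S^\eps_{0,t}\psi-\bar S^{\eps'}_{0,t}\psi\|_\infty\Big\|_p\le C_{T,p}\,\eps^{\kappa/3}.
\]
For every $\psi\in C(\T^d)$, $\bar S^\eps_{0,\cdot}\psi$ converges in $L^p(\Omega;C([0,T]\times\T^d))$ as $\eps\to0$. The limit does not depend on $\chi$.
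\end{theorem}

The proof relies on two propositions. The first one describes a single time step. Let $X^\eps(t)=\int_0^tP_{t-s}\,dW^\eps(s)$.

\begin{proposition}\label{p:step}
Fix $A\ge3$ and take $\ell$ as the small parameter. Let $\ell^A\le\eps'\le\eps\le1$, and let $\psi,\psi'$ be deterministic with $|\psi|_\ell,|\psi'|_\ell\le2\ell^{a-\kappa/4}$. There are deterministic functions $f_\psi(t,x)$ and $c(t)$, the latter independent of $\psi$, such that, uniformly for $t\le\tau$ and $x,y\in\T^d$,
\begin{align}
S^\eps_{0,t}\psi-X^\eps(t)-f_\psi(t)&\prec\ell^\alpha,\label{P1}\\
S^\eps_{0,t}\psi'-S^\eps_{0,t}\psi-P_t(\psi'-\psi)&\prec\ell^{3\kappa/4}|\psi'-\psi|_\ell+\ell^A,\label{P2}\\
S^\eps_{0,t}\psi-S^{\eps'}_{0,t}\psi-c(t)&\prec\eps^\kappa,\label{P3}\\
X^\eps(t,y)-X^\eps(t,x)&\prec\ell^\alpha\big(1+\rho(y-x)/\ell\big)^\gamma.\label{P4}
\end{align}
In \eqref{P3}, the two regularizations may use different cut-offs $\chi$.
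\end{proposition}

The second one is the a priori estimate.

\begin{proposition}\label{p:key}
Let $\theta\in(0,1]$ and $u(t)=S^\eps_{0,t}\psi$. Then $[u(t)]_a\le\eps^{-20\theta/\kappa}$ holds w.o.p.
\begin{itemize}
\item[(i)] for all $t\in[0,T]$, if $[\psi]_a\le\eps^{-\theta}$;
\item[(ii)] for all $t\in[\eps^\theta,T]$, uniformly over all $\psi$, if (H-b) holds.
\end{itemize}
\end{proposition}

We postpone their proofs and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{t:cauchy}]
Let $\eps'\in[\eps/2,\eps]$, $\ell=\eps^{\kappa/4}$, $A=8/\kappa$ and $\delta=\kappa^3/320$. Write $u=S^\eps_{0,\cdot}\psi$ and $u'=S^{\eps'}_{0,\cdot}\psi$. By Proposition~\ref{p:key}, w.o.p.\ $u(t)$ is $\ell$-flat for all $t\le T$. For $s=j\tau\le t\le s+\tau$, comparison gives
\begin{multline*}
\|u(t)-u'(t)-jc(\tau)-c(t-s)\|_\infty\\
\le\|S^\eps_{s,t}u(s)-S^{\eps'}_{s,t}u(s)-c(t-s)\|_\infty+\|u(s)-u'(s)-jc(\tau)\|_\infty .
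\end{multline*}
There are at most $C\eps^{-\kappa/2}$ steps. So \eqref{P3} yields $u-u'-\tilde c(t)\prec\eps^{\kappa/2}$, where $\tilde c$ is deterministic and independent of $\psi$.

By Lemma~\ref{crude}, $u-u'$ has polynomially bounded moments, and then $\tilde c$ is polynomially bounded too. Hence the $L^p$ norm of $\sup|u-u'-\tilde c|$ is at most $C\eps^{\kappa/3}$. Taking $\psi=0$ and expectations, we find $|\tilde c-m_\eps+m_{\eps'}|\le C\eps^{\kappa/3}$. This proves the estimate for $\eps'\ge\eps/2$, also with two different cut-offs. The general case follows by dyadic summation, and continuous data by nonexpansiveness.
\end{proof}

We turn to Proposition~\ref{p:key}. In the rest of this section, $\psi$ is as in (i) or (ii). We let $s_0=0$ in case (i), and $s_0\ge\eps^\theta/2$ in case (ii). The proposition follows from the fact that flatness improves itself.

\begin{lemma}\label{improve}
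Let $\eps^C\le\ell\le\eps^{1/C}$ and $c>0$. Assume that
\begin{equation}\label{flat}
\text{w.o.p., $u(t)$ is $\ell$-flat for all }t\in[s_0,T].
\end{equation}
Then $\omega_{u(t)}(\ell)\le C'\eps^{-\theta}\ell^a$ w.o.p. This holds for all $t\in[0,T]$ in case (i), and for all $t\in[s_0+c\eps^\theta,T]$ in case (ii).
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Consider the statement
\begin{equation}\label{boot}
\text{w.o.p.,}\quad \omega_{u(t)}(r)\le\eps^{-2\theta}r^a\quad\text{for all }r\le\ell_0,\ t\in[s_0,T].
\end{equation}
By the proof of Lemma~\ref{crude}, it holds for $\ell_0=\eps^{C}$ with $C$ large, and with $s_0=\eps^\theta/2$ in case (ii).

Suppose that it holds for some $\ell_0<\eps^{16\theta/\kappa}$, and let $\ell_1=\min(\eps^{-\theta}\ell_0,\eps^{16\theta/\kappa})$. For $\ell\in[\ell_0,\ell_1]$ and small $\eps$, subadditivity gives
\[
|u(t)|_\ell\le2\eps^{-3\theta}\ell^a\le\ell^{a-\kappa/4}.
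\]
We apply Lemma~\ref{improve} to those $\ell=2^{-j}\ell_1$ which lie in this range, and obtain \eqref{boot} with $\ell_1$ in place of $\ell_0$. After a number $J$ of steps which does not depend on $\eps$, we reach $\ell_0=\eps^{16\theta/\kappa}$. In case (ii) we take $c=1/(2J)$, so that $s_0\le\eps^\theta$ at the end. Subadditivity takes care of $r>\ell_0$.
\end{proof}

To prove Lemma~\ref{improve}, we first control the fluctuations. For $s\ge s_0$, we translate the solution at time $s$ but keep the same noise:
\[
U(t,x,z)=S^\eps_{s,t}\big[u(s,\cdot+z)\big](x).
\]
Given $\F_s$, the process $U(\cdot,\cdot,z)$ has the law of $u(\cdot,\cdot+z)$. Thus $\E[U(t,x,z)\,|\,\F_s]$ depends only on $(t,x+z)$, and $U(\cdot,\cdot,z)$ satisfies \eqref{flat} on $[s,T]$. By comparison,
\begin{equation}\label{zmod}
|U(t,x,z)-U(t,x,z')|\le\omega_{u(s)}(|z-z'|).
\end{equation}

\begin{lemma}\label{conc}
Under the assumptions of Lemma~\ref{improve}, let $1\le n\le\eps^{-C''}$ for a fixed $C''$, $t-s\le n\tau$ and $|x-x'|\le n\ell$. Then $F=U(t,x,z)-U(t,x',z')$ satisfies
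\[
F-\E[F\,|\,\F_s]\prec\ell^\alpha n^{1/2+\gamma}.
\]
\end{lemma}

\begin{proof}
We may take $n$ to be an integer. Cut $[s,t]$ into $n$ equal intervals $[t_{j-1},t_j]$. Define $U^j$ and $F^j$ by replacing the noise on the $j$-th interval with an independent copy. The martingale differences of $F$ are $\E[F-F^j\,|\,\F_{t_j}]$, and $F-F^j$ has polynomially bounded moments by Lemma~\ref{crude}. By Burkholder's inequality, it is enough to show that
\begin{equation}\label{resample}
F-F^j\prec B:=\ell^\alpha n^\gamma .
\end{equation}

Let $R=\min(n\ell,1)$. Let $R_i=R^{\beta/2}$ for the coordinates $i\le d_1$, and $R_i=R$ for the others. With upper indices denoting coordinates, set
\[
\phi(y)=B\Big(1+\sum_{i=1}^dR_i^{-2}\sin^2\frac{y^i-x^i}2\Big)^{1/2}.
\]
By \eqref{P1}, $U^j(t_j)-U(t_j)$ equals, up to an error $\prec\ell^\alpha$, the difference of two copies of $X^\eps$. Let $\xi$ be the value of this difference at $x$; it is the same for $z$ and $z'$. Since $2\gamma/\beta\le1$, we have $\ell^\alpha(1+\rho(y-x)/\ell)^\gamma\le C\phi(y)$. So \eqref{P4} gives, for any small $\eta>0$,
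\[
|U^j(t_j)-U(t_j)-\xi|\le\eps^{-\eta}\phi\qquad\text{w.o.p.}
\]
If $n\ell\ge1$, then $\phi\le CB$ and \eqref{resample} follows from comparison, because $\xi$ cancels in $F-F^j$.

If $n\ell<1$, then $|D\phi|\le CB/R$, so $|P_{t'}\phi|_\ell\le CB/n\le C\ell^\alpha$ for all $t'\geq0$. On each later interval we apply \eqref{P2} to the data $U(t_i)$ and $U(t_i)\pm\eps^{-\eta}P_{t_i-t_j}\phi$. The error is at most $B/n$ w.o.p. By comparison and induction on $i$,
\[
|U^j(t)-U(t)-\xi|\le\eps^{-\eta}P_{t-t_j}\phi+B .
\]
The first moment of the kernel of $P_{t-t_j}$ is at most $C(n\tau)^{1/2}\le CR^{\beta/2}$ in $x_1$, and at most $C(n\tau)^{1/\beta}\le CR$ in $x_2$. Hence $P_{t-t_j}\phi\le CB$ at $x$ and at $x'$, and \eqref{resample} follows again.
\end{proof}

It suffices to prove Lemma~\ref{improve} for each fixed $t$.

\begin{proof}[Proof of Lemma~\ref{improve} in the fractional case]
We are in case (i). Let $\vartheta\in(0,1)$ and $L\ge1$ be constants to be chosen. For $r\in[\ell,1]$, take $s=(t-Lr^\beta)_+$ and set $e(r)=\eps^{-\theta}\ell^\alpha(r/\ell)^b$. We apply Lemma~\ref{conc} with $n=L(r/\ell)^\beta$. Since the conditional mean vanishes, we get w.o.p.
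\begin{equation}\label{swap}
|U(t',x+h,z)-U(t',x,z+h)|\le e(r)
\end{equation}
for all $t'\in[s,t]$, all $x,z$ and all $|h|\le r$.

Fix $|\zeta|\le\vartheta r$. Put
\[
w(t',x,z)=U(t',x,z+\zeta)-U(t',x,z),\qquad M(t')=\max_{x,z}w(t',x,z).
\]
At a maximum point the two solutions have the same gradient in $x$. So the Hamiltonians cancel, and so do the noises. Every jump has the right sign there, and we keep only those in the ball $B_r$:
\[
\partial_{t'}w=-\cL w\le\frac{c}{r^\beta}\Big(\frac1{|B_r|}\int_{B_r}w(t',x+h,z)\,dh-M\Big).
\]
By \eqref{swap}, we may replace $w(t',x+h,z)$ by $w(t',x,z+h)$ at a cost $2e(r)$. The average then becomes the difference of the averages of $U(t',x,\cdot)$ over $B_r(z+\zeta)$ and over $B_r(z)$. The symmetric difference of these balls has volume at most $C\vartheta|B_r|$. Using \eqref{zmod}, we obtain
\[
M'\le cr^{-\beta}\big(2e(r)+C\vartheta\,\omega_{u(s)}(r)-M\big)\quad\text{a.e.},\qquad M(s)\le\omega_{u(s)}(r).
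\]
Moreover $u(t,x+\zeta)-u(t,x)\le M(t)+e(r)$, again by \eqref{swap}.

Since $b<1$, we can choose first $\vartheta$ and then $L\ge T\vartheta^{-\beta}$ so that $C\vartheta+e^{-cL}\le\vartheta^b/2$. We conclude that
\[
\omega_{u(t)}(\vartheta r)\le
\begin{cases}
\frac12\vartheta^b\,\omega_{u(s)}(r)+3e(r)&\text{if }s>0,\\
\omega_\psi(\vartheta r)+e(r)&\text{if }s=0,
\end{cases}
\]
where the second line uses only \eqref{zmod} and \eqref{swap}. We iterate backwards in time with $r=\vartheta^{-j}\ell$, $j=1,2,\dots$ By the choice of $L$, time $0$ is reached while $r\le1$. The errors form a geometric series and $b\ge a$, so
\[
\omega_{u(t)}(\ell)\le[\psi]_a\ell^a+C\eps^{-\theta}\ell^\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{improve} in the mixed case]
Write $\delta_h^2f=f(\cdot+h)+f(\cdot-h)-2f$. We first show that the conditional mean is semiconcave:
\begin{equation}\label{semi}
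\E[\delta_h^2u(t,x)\,|\,\F_s]\le C|h|^2/(t-s).
\end{equation}
Let $q=h/(t-s)$. Let $u^\pm$ solve the equation with Hamiltonian $H(p)\mp q\cdot p$, with the same noise and with datum $u(s)$. The noise is white in time and homogeneous in space, so its law does not change in a moving frame. Hence, given $\F_s$, $u^\pm(t,x)$ has the law of $u(t,x\pm h)$.

For $\bar p=\frac12(p^++p^-)$ and $\hat p=\frac12(p^+-p^-)$, the average of the two Hamiltonians is
\[
H(\bar p)+H(\hat p)-q\cdot\hat p\ge H(\bar p)-C|q|^2 .
\]
By comparison, $\frac12(u^++u^-)(t)\le u(t)+C|q|^2(t-s)$. This proves \eqref{semi}.

Now let $|h|\le\pi\sqrt d$, and choose
\[
r=\max(|h|,\ell),\qquad n=\ell^{-\kappa}(r/\ell)^\beta,\qquad s=\max(s_0,t-n\tau).
\]
By Lemma~\ref{conc} and \eqref{adm}, the fluctuation of $\delta_h^2u(t,x)$ is $\prec\ell^{\alpha-\kappa}(r/\ell)^b\le\ell^a(r/\ell)^b$. Its conditional mean is at most
\begin{itemize}
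\item $C\ell^a(r/\ell)^{2-\beta}$ if $s=t-n\tau$, by \eqref{semi};
\item $2\omega_\psi(r)\le2\eps^{-\theta}r^a$ if $s=s_0$ in case (i), by \eqref{zmod};
\item $C\eps^{-\theta}r^2$ if $s=s_0$ in case (ii), by \eqref{semi}.
\end{itemize}
Since $2-\beta<a<b$, we find that w.o.p.
\[
\delta^2_hu(t,x)\le C\eps^{-\theta}\ell^a(1+|h|/\ell)^b
\]
for all $x$ and, by periodicity, for all $h\in\R^d$. Finally we iterate the identity
\[
f(x)-f(x+h)=\tfrac12\big(f(x)-f(x+2h)\big)+\tfrac12\delta_h^2f(x+h).
\]
This gives $\omega_{u(t)}(\ell)\le C\eps^{-\theta}\ell^a\sum_{j\ge0}2^{j(b-1)}$, and the series converges.
\end{proof}

\section{The short time expansion}\label{s:exp}

This section proves Proposition~\ref{p:step}. Denote by $H(\cdot,\cdot)$ the symmetric bilinear form of $H$, and let
\[
\mathcal B(f,g)(t)=-\int_0^tP_{t-s}H(Df(s),Dg(s))\,ds .
\]
A \emph{tree of order} $n\ge1$ is a function $Z$ obtained from $n+1$ \emph{leaves} by $n$ applications of $\mathcal B$. Each leaf has a weight:
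\begin{itemize}
\item a data leaf $P_t\psi$ has weight $|\psi|_\ell$ (the datum may vary from leaf to leaf);
\item the noise leaves $X^\eps$ and $X^{\eps'}$ have weight $\ell^\alpha$;
\item the noise leaf $X^\eps-X^{\eps'}$ has weight $\eps^{\alpha-a}\ell^a$.
\end{itemize}
If $Z$ has no data leaf, then $\E Z$ depends only on $t$, and we set $\bar Z=Z-\E Z$. Otherwise we set $\bar Z=Z$.

\begin{lemma}\label{trees}
Let $\Pi$ be the product of the weights of the leaves. For $t\le\tau$, uniformly in $\ell\le1$ and $\eps'\le\eps\le1$,
\[
\|\bar Z(t,x)\|_2\le C_n\,\ell^{-n(2-\beta)}\,\Pi .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:step}]
We have $\min(1,|k\cdot x|^2)\le C\min(1,(\rho(k)\rho(x))^\beta)$. Summing over dyadic $N\simeq\rho(k)$, the variance of the left side of \eqref{P4} is at most
\[
C\sum_NN^{\beta-2\alpha}\min(\tau,N^{-\beta})\min\big(1,(N\rho(y-x))^\beta\big).
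\]
This is at most $C\ell^{2\alpha}\log(2/\ell)(1+\rho(y-x)/\ell)^{2\gamma}$, which gives \eqref{P4}. In the same way, $X^\eps\prec1$ and $X^\eps-X^{\eps'}\prec\eps^\alpha$.

Mollify $\psi$ and $\psi'$ at scale $\ell^{A'}$, $A'=1+A/a$, using a Schwartz kernel with compactly supported Fourier transform. This changes the data, and hence the solutions, by $O(\ell^A)$. It multiplies the seminorms $|\cdot|_\ell$ by at most a constant. Every tree of order $n$ now has spectrum in $\{|k|\le C_n\ell^{-A'}\}$. After division by $\Pi$, it is Lipschitz in $(t,x)$ with a constant whose moments are polynomially bounded. It is also a polynomial of degree at most $n+1$ in the noise. By Gaussian hypercontractivity and Lemma~\ref{trees},
\begin{equation}\label{supZ}
\sup_{t\le\tau}\|\bar Z(t)\|_\infty\prec\ell^{-n(2-\beta)}\Pi .
\end{equation}

Define $u_0=P_t\psi+X^\eps$ and $u_n=\sum_{i+j=n-1}\mathcal B(u_i,u_j)$. All the weights involved are at most $C\ell^{2-\beta+3\kappa/4}$. So Bernstein's inequality gives $Du_n\prec\ell^{3\kappa n/4-A'}$. The sum $u_0+\dots+u_m$ solves the regularized equation up to the source term
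\[
\sum_{i,j\le m,\ i+j\ge m}H(Du_i,Du_j)\prec\ell^{3\kappa m/4-2A'} .
\]
For $m=m(A)$ large, comparison yields $S^\eps_{0,t}\psi-\sum_{n\le m}u_n(t)\prec\ell^A$.

We now read off the estimates from \eqref{supZ}. A tree with a noise leaf satisfies $\bar Z\prec\ell^\alpha$, and the other trees are deterministic. This gives \eqref{P1}. By multilinearity, the left side of \eqref{P2} is, up to the truncation error, a sum of trees with a leaf $P_t(\psi'-\psi)$. Each of them is $\prec\ell^{3\kappa/4}|\psi'-\psi|_\ell$. Likewise, \eqref{P3} involves $X^\eps-X^{\eps'}$ and trees with this leaf, for which $\bar Z\prec\eps^{\alpha-a}\le\eps^\kappa$. The function $c$ is the sum of the expectations of those which have no data leaf.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{trees}]
\emph{Step 1: reduction to graphs.}
We rescale every function by
\[
f\mapsto\ell^{\beta-2}f(\tau t,\ell^{\beta/2}x_1,\ell x_2).
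\]
Time now ranges in $[0,1]$, the torus has sides at least $2\pi$, and $\cL$ is unchanged. The gradient becomes $(\ell^{1-\beta/2}D_{x_1},D_{x_2})$, which we still call $D$. We divide each leaf by $\ell^{\beta-2}$ times its weight. We then have to prove that $\|\bar Z(t,x)\|_2\le C$.

Let $(\Delta_N)_{N=1,2,4,\dots}$ be an even Littlewood--Paley decomposition for the dilations $N\circ k$. The block $\Delta_1$ contains all the frequencies with $\rho(k)\lesssim1$. Put
\[
|x|_N=N^{\beta/2}|x_1|+N|x_2|,\qquad \|K\|_{(N)}=\int|K(x)|(1+|x|_N)\,dx .
\]
If $\varphi$ is smooth and supported in $\{\rho\simeq1\}$, the kernel $K$ of $\varphi(N^{-1}\circ k)e^{-t\sigma(k)}$ satisfies
\begin{equation}\label{kernel}
\|K\|_{(N)}\le Ce^{-cN^\beta t}.
\end{equation}
Indeed, periodization decreases this norm, so by scaling we may work on $\R^d$ with $N=1$. Split $\varphi$ into two pieces, supported in $\{|k_1|\gtrsim1\}$ and in $\{|k_2|\gtrsim1\}$. Each piece, multiplied by the corresponding factor of $e^{-t\sigma}$, has a Schwartz kernel with seminorms $O(e^{-ct})$. The other factor is a probability kernel with first moment at most $C(1+t)$. The bound \eqref{kernel} also holds for $\Delta_1P_t$ when $t\le1$.

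Fix a dyadic $M$. We expand $M^2\,\E|\Delta_M\bar Z(t,x)|^2$ in coordinates, apply Wick's formula, and split every factor into blocks. Each term is the \emph{amplitude} of a graph, that is, the integral over the positions of its nodes of a product of lines. The nodes are the occurrences of $\mathcal B$ in two copies of $Z$. Each has one outgoing and two incoming half-lines. There is also a root $*$, fixed at $(t,x)$, with two incoming half-lines. A line of scale $N$ has spectrum in the $N$-th block and is of one of three types.
\begin{itemize}
\item A \emph{propagator} $G(t,s,x-y)$ joins the outgoing half-line of a node to its parent. It is a component of the kernel of $1_{t>s}D\Delta_NP_{t-s}$, or of $1_{t>s}M\Delta_MP_{t-s}$ if the parent is $*$. It satisfies $\|G\|_{(N)}\le CNe^{-cN^\beta|t-s|}$.
\item A \emph{covariance} $K(t,s,x-y)$, of the gradients of two noise leaves, joins two incoming half-lines. It satisfies $\|K\|_{(N)}\le CN^{2\beta-2-d_*}e^{-cN^\beta|t-s|}$ if $N\ge2$, and $|K|\le C$ if $N=1$.
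\item A \emph{data line} $f=D\Delta_NP_t\psi$ occupies one incoming half-line. It satisfies $|f|\le CN^{\beta-1}e^{-cN^\beta t}$.
\end{itemize}
The first bound is \eqref{kernel}. The other two hold with a spare factor $N^{-\kappa}$, as we now check.

For data lines, the block lies in a Euclidean ball of radius $CN/\ell$ in the original variables. Mollification at scale $\ell/N$ and \eqref{kernel} give the size $N^{1-a}=N^{\beta-1-\kappa}$.

For covariances, the symbol in the original variables is
\[
k^ik^j\,\Gamma(k)\int_0^{\min(t,s)}e^{-(t+s-2r)\sigma(k)}\,dr,
\]
multiplied by cut-offs. We use \eqref{kernel} if $N\ge2$, and direct summation over $\rho(k)\lesssim1/\ell$ if $N=1$. This gives the stated bound with $2-2\alpha$ in place of $2\beta-2$. The leaf $X^\eps-X^{\eps'}$ has no frequencies with $\rho(k)\le c/\eps$, and $(\ell/N)^\alpha\le C\eps^{\alpha-a}(\ell/N)^a$ on the remaining blocks. So, with our weights, the exponent is at most $2-2a=2\beta-2-2\kappa$ in all cases.

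Let $N_0$ be the largest scale of a covariance or data line. By addition of frequencies, the amplitude vanishes unless all scales are at most $CN_0$. For given $N_0$ there are $O((\log 2N_0)^C)$ choices of scales, so the spare factor makes the sum over scales converge.

The graphs we need to consider have three properties.
\begin{itemize}
\item[(G1)] From each node, the outgoing lines lead to $*$. The lines at $*$ have scales at most $CM$.
\item[(G2)] Except for the lines at $*$, propagators are odd and covariances are even in space.
\item[(G3)] No set of nodes without data lines is attached to the rest of the graph by one outgoing line and nothing else.
\end{itemize}
Indeed, a set as in (G3) is a subtree whose leaves are paired among themselves. Its contribution is constant in space, so it is annihilated by $D$. The exception is an entire copy of $Z$, but such pairings have been removed by subtracting $\E Z$.

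\begin{claim}
A graph which satisfies (G1)--(G3) and the above bounds on the lines has amplitude at most $CM^{2\beta-2}$.
\end{claim}

The claim gives $\|\Delta_M\bar Z(t,x)\|_2\le CM^{\beta-2}$. This is summable in $M$, and the lemma follows. We prove the claim by induction on the number of nodes.

\smallskip
\emph{Step 2: power counting.}
For dyadic $N\ge2$, keep only the lines of scale at least $N$. We call the resulting connected components the \emph{clusters of level $N$}. Consider a cluster $\mathcal C$ with $\nu$ nodes, $g$ propagators, $q$ covariances and $j$ data lines. Let $o$ and $i$ be the numbers of its outgoing and incoming half-lines which belong to discarded lines. Then
\[
\nu=g+o,\qquad 2\nu+2\cdot1_{*\in\mathcal C}=g+2q+j+i .
\]

By Bernstein's inequality, the three types of lines have sup norms at most $CN^{d_*+1}$, $CN^{2\beta-2}$ and $CN^{\beta-1}$, times their exponential factors. Choose a spanning tree which spans every cluster, by selecting lines in decreasing order of scale. By (G1), only propagators are needed at scale $1$. Integrating in space along this tree gains $N^{-d_*}$ for each of its lines of scale $N$.

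We then integrate the exponential factors in time. We use a second tree chosen in the same way, in which data lines count as lines to a fixed vertex, identified with $*$. Each of its lines of scale $N$ gains $N^{-\beta}$. Writing each scale as a product of factors $2$, we bound the amplitude by
\begin{equation}\label{count}
C\prod_{N\ge2}\ \prod_{\mathcal C\text{ of level }N}2^{\deg\mathcal C}.
\end{equation}
Here, if $*\notin\mathcal C$,
\begin{align*}
\deg\mathcal C&=g(d_*+1)+(2q+j)(\beta-1)-(\nu-1)(d_*+\beta)-\beta1_{j\ge1}\\
&=d_*+\beta-o(d_*+2-\beta)-i(\beta-1)-\beta1_{j\ge1},
\end{align*}
and if $*\in\mathcal C$,
\begin{align*}
\deg\mathcal C&=g(d_*+1)+(2q+j)(\beta-1)-\nu(d_*+\beta)\\
&=(2-i)(\beta-1)-o(d_*+2-\beta).
\end{align*}

The cluster containing $*$ has degree at most $2\beta-2$, and degree $0$ when $N>CM$. Its total contribution is at most $CM^{2\beta-2}$. The other clusters have $o\ge1$ by (G1).
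\begin{itemize}
\item If $o\ge2$, then $\deg\mathcal C\le3\beta-4-d_*\le0$, because $d_*\ge1+\beta/2$.
\item If $o=1$, then $\deg\mathcal C=(2-i)(\beta-1)-\beta1_{j\ge1}$. This is nonpositive if $j\ge1$ or $i\ge2$.
\end{itemize}
The case $o=1$, $i=j=0$ is excluded by (G3). So the claim holds unless some cluster not containing $*$ has $o=i=1$ and $j=0$. Such a cluster has degree $\beta-1$.

\smallskip
\emph{Step 3: removal of a divergent cluster.}
Take such a cluster $\mathcal C$ at the highest possible level $N$. By (G1), its outgoing line $G$ leaves $\mathcal C$. So $\mathcal C$ is attached to the rest of the graph by $G$, of scale $N'<N$, and by one incoming line.

Integrating out the other nodes of $\mathcal C$, we obtain a kernel $\Sigma(t',s,y)$ from its entry node $(s,0)$ to its exit node $(t',y)$. (It is a Dirac mass if these nodes coincide.) We apply the counting \eqref{count} to $\mathcal C$ alone, with the entry node fixed. We keep half of each exponential factor, and distribute the weight $|y|_N$ along the spanning tree. The clusters of higher level inside $\mathcal C$ have nonpositive degree, so
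\[
\sup_s\iint|\Sigma(t',s,y)|\,(1+|y|_N)\,e^{cN^\beta|t'-s|}\,dy\,dt'\le CN^{\beta-1}.
\]

The relations of Step 2 give $g=2q-1$. By (G2), $\Sigma$ is odd in $y$, and so it has mean zero. Its composition with $G$ is therefore
\[
\tilde G(t,s,x)=\iint\big(G(t,t',x-y)-G(t,t',x)\big)\Sigma(t',s,y)\,dy\,dt' .
\]
We have $\|G(\cdot-y)-G\|_{(N')}\le C|y|_{N'}\|G\|_{(N')}$. This is Bernstein's inequality for $|y|_{N'}\le1$, and the triangle inequality otherwise. Moreover $|y|_{N'}\le(N'/N)^{\beta/2}|y|_N$ and $\beta-1\le\beta/2$. Hence, with a smaller $c$,
\[
\|\tilde G(t,s)\|_{(N')}\le CN'N^{\beta-1}(N'/N)^{\beta/2}e^{-cN'^\beta|t-s|}\le CN'^\beta e^{-cN'^\beta|t-s|}.
\]
The kernel $\tilde G$ is even unless $G$ ends at $*$.

Now compose $\tilde G$ with the incoming line. The result is zero unless that line has scale comparable to $N'$. In that case the result is a line of the same type and scale as the incoming one, with the same bound up to constants. We have thus written the amplitude as that of a graph with fewer nodes. Properties (G1) and (G2) are preserved. So is (G3), since a forbidden set of the new graph would give one of the old graph after reinserting $\mathcal C$. The claim follows by induction.
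\end{proof}

\section{The stationary ergodic problem}\label{s:erg}

Let $\Theta_t$ be the time shift of the noise. The next result shows that the ergodic constant renormalizes the equation, and that the renormalized equation has a unique stationary solution.

\begin{theorem}\label{t:erg}
(i) The limit $\lambda_\eps=\lim_{t\to\infty}m_\eps(t)/t$ exists. For all $\psi\in C(\T^d)$, $s<T$ and $p<\infty$,
\[
S_{s,t}\psi:=\lim_{\eps\to0}\big(S^\eps_{s,t}\psi-\lambda_\eps(t-s)\big)
\]
exists in $L^p(\Omega;C([s,T]\times\T^d))$ and does not depend on $\chi$. The maps $S_{s,t}$ are order preserving and commute with constants. For $s\le r\le t$, $S_{r,t}S_{s,r}=S_{s,t}$ a.s.

(ii) There is a unique $\F_0$-measurable $v_0\in C(\T^d)$ such that $v(t)=S_{0,t}v_0$ satisfies
\[
v(t)-v(t,0)=v_0\circ\Theta_t\quad\text{a.s., for each }t\ge0 .
\]
Moreover $\E\osc v_0<\infty$ and $v(t,0)/t\to0$ a.s.
\end{theorem}

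The proof needs a quantitative Strong Comparison Principle which is uniform in $\eps$.

\begin{proposition}\label{p:contr}
There are $C,\mu>0$ such that, for all $\eps\in(0,1]$, $t\ge0$ and $\psi,\psi'\in C(\T^d)$,
\[
\E\osc(S^\eps_{0,t}\psi'-S^\eps_{0,t}\psi)\le Ce^{-\mu t}\osc(\psi'-\psi).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:erg}]
(i) The functional $\Phi^\eps_t(\psi)=\E[(S^\eps_{0,t}\psi-S^\eps_{0,t}0)(0)]$ is $1$-Lipschitz on $C(\T^d)$. By comparison, the range of the difference of two solutions decreases in time. So Proposition~\ref{p:contr} shows that $\Phi^\eps_t$ has a limit $\Phi^\eps_\infty$, with
\[
|\Phi^\eps_t(\psi)-\Phi^\eps_\infty(\psi)|\le Ce^{-\mu t}\osc\psi .
\]
By independence,
\[
m_\eps(t+s)-m_\eps(t)=m_\eps(s)+\E\,\Phi^\eps_t(\bar S^\eps_{0,s}0).
\]
As $t\to\infty$ this converges to a continuous additive function of $s$, which we write $\lambda_\eps s$. By Theorem~\ref{t:cauchy}, $\E\|\bar S^\eps_{0,1}0\|_\infty\le C$. Thus
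\begin{equation}\label{lam}
\lambda_\eps s-m_\eps(s)=\E\,\Phi^\eps_\infty(\bar S^\eps_{0,s}0),\qquad |m_\eps(t+1)-m_\eps(t)-\lambda_\eps|\le Ce^{-\mu t}.
\end{equation}
In particular $m_\eps(t)/t\to\lambda_\eps$.

By Theorem~\ref{t:cauchy}, $\Phi^\eps_t$ converges pointwise as $\eps\to0$ for each $t$. Hence so does $\Phi^\eps_\infty$, and the convergence is uniform on compact sets. Using Theorem~\ref{t:cauchy} once more, we see that $\lambda_\eps s-m_\eps(s)$ converges locally uniformly, to a limit independent of $\chi$. This gives the existence of $S_{s,t}\psi$. By nonexpansiveness, we can define it first for a countable dense set of data and then for all data at once. The stated properties pass to the limit, and so does Proposition~\ref{p:contr}.

(ii) For $r\le1$, Proposition~\ref{p:contr} gives $\E\osc(S_{-s-r,0}0-S_{-s,0}0)\le Ce^{-\mu s}$. Therefore
\[
v_0=\lim_{s\to\infty}\big(S_{-s,0}0-(S_{-s,0}0)(0)\big)
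\]
exists in $L^1(\Omega;C(\T^d))$. The flow property gives $v(t)-v(t,0)=v_0\circ\Theta_t$. If $v'$ is another such solution, then the law of $\osc(v(t)-v'(t))$ does not depend on $t$. This variable tends to $0$ in probability, so $v_0=v_0'$.

The increments $v(j+1,0)-v(j,0)=v(1,0)\circ\Theta_j$ form a stationary ergodic sequence, and $\sup_{t\le1}|v(t,0)|$ is integrable. Their mean is zero, because by \eqref{lam}
\[
|\E v(j,0)|\le\E\|v_0\|_\infty+\sup_\eps|m_\eps(j)-\lambda_\eps j|\le C\quad\text{for all }j.
\]
The ergodic theorem concludes the proof.
\end{proof}

In the proof of Proposition~\ref{p:contr} we write $u=S^\eps_{0,\cdot}\psi$, $u'=S^\eps_{0,\cdot}\psi'$ and $w=u'-u$.

\begin{proof}[Proof of Proposition~\ref{p:contr} in the fractional case]
The periodized kernel of $\cL$ is bounded from below. Let $\bar w$ be the spatial average of $w$. Then $\partial_tw\le c(\bar w-\max w)$ at a maximum point, and $\partial_tw\ge c(\bar w-\min w)$ at a minimum point. Hence $\osc w(t)\le e^{-ct}\osc w(0)$.
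\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:contr} in the mixed case]
Let $w_0=\osc w(0)$. The oscillation of $w$ is nonincreasing. By the Markov property, it suffices to find $c_1>0$, independent of $\eps,\psi,\psi'$, such that $\osc w(3)\le(1-c_1)w_0$ with probability at least $1/2$.

\smallskip
\emph{Step 1: a bound uniform in $\eps$ and in the datum.}
Let
\[
\pi(\eps,s,K)=\sup_\psi\mathbb P\Big(\sup_{s\le t\le s+2}[S^\eps_{0,t}\psi]_a>K\Big).
\]
By the Markov property it is nonincreasing in $s$. We claim that
\begin{equation}\label{cdi}
\lim_{K\to\infty}\ \sup_{\eps\le1}\pi(\eps,1,K)=0 .
\end{equation}
Take $a'>a$ which also satisfies \eqref{adm}, and a small $\theta>0$. By Proposition~\ref{p:key}(ii), $[u(\eps^\theta)]_{a'}\le\eps^{-C\theta}$ w.o.p. We start the equations with parameters $\eps$ and $2\eps$ from $u(\eps^\theta)$, and run them for a time $3$. By Proposition~\ref{p:key}(i), both solutions have $[\cdot]_{a'}\le\eps^{-C'\theta}$ w.o.p. By Theorem~\ref{t:cauchy}, their difference has oscillation at most $\eps^{\kappa/4}$ w.o.p. If $\theta$ is small enough, interpolation shows that this difference has $[\cdot]_a\le\eps^\theta$. Thus, for $s\le1$,
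\[
\pi(\eps,s+\eps^\theta,K+\eps^\theta)\le\pi(2\eps,s,K)+C\eps .
\]
Iterating, we get, for every small $\eps_0$,
\[
\sup_{\eps\le1}\pi(\eps,1,K+1)\le\sup_{\eps\ge\eps_0}\pi(\eps,\tfrac12,K)+C\eps_0 .
\]
By Lemma~\ref{crude}, the first term on the right tends to $0$ as $K\to\infty$. This proves \eqref{cdi}.

We fix $K\ge1$ such that $[u(t)]_a,[u'(t)]_a\le K$ on $[1,3]$ with probability at least $0.8$. In Steps 3 and 4 we work on this event.

\smallskip
\emph{Step 2: linearization.}
Let $f,\phi$ be deterministic, with $[f]_a\le K$ and $[\phi]_a\le2K$. We claim that, for every $\eps$, with probability at least $1-C_p\ell^p$,
\begin{equation}\label{lin}
\sup_{t\le\tau}\|S^\eps_{0,t}(f+\phi)-S^\eps_{0,t}f-P_t\phi\|_\infty\le\ell^{a+\kappa/2}[\phi]_a .
\end{equation}
Suppose first that $[\phi]_a=2K$, and let $A=3/\kappa$. If $\eps\ge\ell^A$, the claim follows from \eqref{P2}. If $\eps<\ell^A$, Theorem~\ref{t:cauchy} allows us to replace $\eps$ by $\ell^A$ with an error $\prec\ell$.

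For a smaller direction $r\phi$, $0<r<1$, we use the concavity of $g(r)=S^\eps_{0,t}(f+r\phi)-S^\eps_{0,t}f$. It gives $rg(1)\le g(r)\le-rg(-1)$. So \eqref{lin} for $\pm\phi$ implies \eqref{lin} for $r\phi$.

Below we apply \eqref{lin} conditionally on $\F_s$ at various times $s$, on the $\F_s$-measurable event where its assumptions hold.

\smallskip
\emph{Step 3: regularity of $w$.}
We apply \eqref{lin} with $f=u(s)$ and $\phi=w(s)$, for all dyadic $\ell\le\ell_0$ and all $s\in\frac\tau2\Z\cap[1,2]$. If $\ell_0$ is small, the total probability of failure is at most $0.1$.

Let $t\in(1,2]$, and let $\ell\le\ell_0$ be dyadic with $\tau\le(t-1)/2$. Choose such an $s$ with $t-s\in[\tau/2,\tau]$. Since $\|DP_{t-s}\phi\|_\infty\le C\ell^{a-1}[\phi]_a$, we get, for $\vartheta\in(0,1)$,
\[
\omega_{w(t)}(\vartheta\ell)\le(C\vartheta+2\ell_0^{\kappa/2})\,\ell^a[w(s)]_a .
\]
This covers all the distances below $c(t-1)^{1/\beta}$, where $c=c(\vartheta,\ell_0)$. For larger distances we use $\osc w\le w_0$. Hence the finite quantity $M=\sup_{1<t\le2}(t-1)^{a/\beta}[w(t)]_a$ satisfies
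\[
M\le C\big(\vartheta^{1-a}+\vartheta^{-a}\ell_0^{\kappa/2}\big)M+C(\vartheta,\ell_0)\,w_0 .
\]
Choosing first $\vartheta$ and then $\ell_0$ small, we obtain $[w(2)]_a\le Cw_0$.

\smallskip
\emph{Step 4: propagation of positivity.}
If $\osc w(2)\le w_0/2$, there is nothing to prove. Otherwise $w_0\le CK$. Subtracting a constant, we assume that $\min w(2)=0$, so that $w\ge0$ afterwards. By Step 3, $w(2)\ge w_0/4$ on a ball of deterministic radius $r_0$.

For $y$ in a grid of mesh $c\ell$, let $Q_y=\{|x_1-y_1|\le\tau^{1/2},\ |x_2-y_2|\le\ell\}$. Take bump functions $0\le\phi_y\le1_{Q_y}$ with $[\phi_y]_a\le C\ell^{-a}$, such that $P_\tau\phi_y\ge2c_0$ on the box $2Q_y$ with doubled radii. By scaling, $c_0\in(0,1)$ can be chosen independent of $\ell$. Put $h_j=c_2c_0^j\ell^aw_0$, with $c_2$ so small that $h_0\le w_0/4$ and $[h_0\phi_y]_a\le2K$.

We apply \eqref{lin} at the times $s=2+j\tau\le3$, with $f=u(s)$ and $\phi=h_j\phi_y$, for all $y$ in the grid. For small $\ell$, the total probability of failure is at most $0.1$. By comparison, for small $\ell$,
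\[
w(s)\ge h_j\ \text{on }Q_y\quad\Longrightarrow\quad w(s+\tau)\ge h_j(2c_0-C\ell^{\kappa/2})\ge h_{j+1}\ \text{on }2Q_y .
\]
Some $Q_y$ lies in the ball of radius $r_0$, and after $J\le C/\ell$ steps the whole torus is covered. Since $\beta>1$, we can fix $\ell$ so small that also $J\tau\le1$. Then $\min w(3)\ge h_J=c_1w_0$, while $\max w(3)\le w_0$. All this holds with probability at least $0.6$.
\end{proof}

\section{Large Time Behavior}\label{s:lt}

\begin{theorem}\label{t:lt}
For every $\psi\in C(\T^d)$ there is a random constant $c_\psi$ such that
\[
R_\psi(t):=\|S_{0,t}\psi-v(t)-c_\psi\|_\infty\quad\text{satisfies}\quad \E R_\psi(t)\le Ce^{-\mu t}(1+\osc\psi).
\]
Almost surely $R_\psi(t)=O(e^{-\mu t/2})$. The law of $v_0$ is the only invariant probability measure on $C(\T^d)/\R$. Under (H-b), the convergence is uniform in the datum:
\[
\lim_{t\to\infty}\ \sup_{\psi\in C(\T^d)}\mathbb P\big(R_\psi(t)>e^{-\mu t/2}\big)=0 .
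\]
\end{theorem}

\begin{proof}
Let $w(t)=S_{0,t}\psi-v(t)$. Since $v_0$ is independent of the noise at positive times, Proposition~\ref{p:contr} gives
\[
\E\osc w(t)\le Ce^{-\mu t}(\osc\psi+\E\osc v_0).
\]
The intervals $[\min w(t),\max w(t)]$ are nested, so they shrink a.s.\ to a point $c_\psi$, and $R_\psi(t)\le\osc w(t)$. This proves the first bound. The almost sure rate follows from the Borel--Cantelli lemma at integer times and from the monotonicity of $\osc w$.

Modulo constants, $v(t)$ has the law of $v_0$, and $S_{0,t}\psi$ converges to this law for every $\psi$. This gives the existence and uniqueness of the invariant measure. Under (H-b), the variables $\osc S_{0,1}\psi$ are tight uniformly in $\psi$, by \eqref{cdi}. We conclude by applying Proposition~\ref{p:contr} conditionally on $\F_1$.
\end{proof}

\section{Remarks and Examples}\label{s:ex}

If the counterterm $\lambda_\eps$ is replaced by $\lambda_\eps-\lambda$, then Theorem~\ref{t:lt} reads $u=\lambda t+v+c+o(1)$, which is the form of the result in \cite{bcci}. Under (H-b), the estimate \eqref{cdi} says that solutions come down from infinity. In particular, the nonlinearity does not disappear in the limit.

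Let us also state the limits of our results. Solutions are defined as limits of the regularized equations, and we give no intrinsic pathwise characterization of them. The noise has to be white in time and homogeneous in space, and the coefficients cannot depend on $x$. The assumption $d\ge2$ is used only in the inequality $3\beta-4\le d_*$ of Section~\ref{s:exp}. We do not treat indefinite Hamiltonians with $d_1\ge1$, because the argument based on \eqref{swap} needs jumps in every direction.

In the examples, $\xi$ is space-time white noise with its spatial mean removed.

\begin{example}[\bf The mixed model]
Let $d_1=d_2=1$. Consider \eqref{model}, where $f$ is obtained from $\xi$ by a smooth, even, positive Fourier multiplier which is homogeneous of degree $-s$ for the dilations $N\circ k$. Then $\alpha=s-(2-\beta)/4$. The equation is subcritical exactly when $s>\frac54(2-\beta)$, and Theorems~\ref{t:cauchy}--\ref{t:lt} hold for all such $s$.
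\end{example}

\begin{example}[\bf A noncoercive Hamiltonian]
On $\T^2$, the fractional version of Wolf's anisotropic KPZ equation \cite{w} is
\[
\partial_tu+(-\Delta)^{\beta/2}u+(\partial_1u)^2-(\partial_2u)^2=(-\Delta)^{-s/2}\xi .
\]
Here $\alpha=s-(2-\beta)/2$, and our results hold in the whole subcritical range $s>\frac32(2-\beta)$. When $\beta$ is close to $2$, this includes forcings arbitrarily close to space-time white noise.
\end{example}

\end{document}
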